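\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hyp}{\mathchar`-}
\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\ACAo}{\mathsf{ACA}_0}
\newcommand{\PCAo}{\Pi^1_1\hyp\mathsf{CA}_0}
\newcommand{\PCA}{\Pi^1_1\hyp\mathsf{CA}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\IND}{\mathsf{IND}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\GMT}{\mathsf{GMT}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\pr}{\mathrm{pr}}

\title{Well-quasi-ordering on surfaces and omega-model reflection of $\Pi^1_1$-comprehension}
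\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the strength of the theorem of Robertson and Seymour that labelled hypergraphs drawn in a fixed surface are well-quasi-ordered. This is the step at which the known proof of the graph minor theorem uses bar induction. We show that it is equivalent over $\RCAo$ to the omega-model reflection of $\PCAo$, and that the same holds for the minor theorem for labelled $3$-connected planar graphs. As a consequence, the graph minor theorem is provable in $\PCA$ together with this reflection principle, without bar induction.
\end{abstract}

\section{Introduction}
Several theorems on well-quasi-orders match none of the big five systems of reverse mathematics. For $\Pi^1_2$ statements, Towsner \cite{Towsner} and Suzuki and Yokoyama \cite{SY} built a finer scale. Its main steps are the pseudo hyperjumps $\beta^1_0\RFN(n)$, which exhaust the $\Pi^1_2$ consequences of $\PCAo$. Suzuki \cite{Suzuki} identified the first steps of this scale with $\omega$-model reflections of transfinite induction. Just above the whole scale lies the $\omega$-model reflection $\RFN(\PCAo)$, which Rathjen and Thomson \cite{RT} characterized by a well-ordering principle.

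The most prominent theorem at this height is the graph minor theorem $\GMT$ \cite{GM20}. Friedman, Robertson and Seymour \cite{FRS} showed that $\PCAo$ does not prove it. Krombholz and Rathjen \cite{KR} obtained the upper bound
\[
\PCAo+\Pi^1_3\hyp\IND+\Pi^1_2\hyp\TI .
\]
The scheme $\Pi^1_2\hyp\TI$, also called $\Pi^1_2$ bar induction, is used in one place. This is the theorem of \emph{Graph Minors XIX} \cite{GM19} on labelled hypergraphs in a surface, which we call the surface theorem $\ST$. Its proof has two nested transfinite inductions, and Krombholz and Rathjen ask whether such inductions are really necessary.

In this paper, we find the exact strength of $\ST$. The following are equivalent over $\RCAo$ (Theorem \ref{main}):
\begin{itemize}
\item the surface theorem,
\item the minor theorem for $3$-connected planar graphs whose vertices are labelled in a well-quasi-order,
\item the $\omega$-model reflection of $\PCAo$.
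\end{itemize}
Together with the analysis in \cite{KR}, this replaces $\Pi^1_2\hyp\TI$ in the upper bound for $\GMT$ by the single $\Pi^1_2$ sentence $\RFN(\PCAo)$. The new bound is strictly weaker (Corollary \ref{gmt}). We do not determine the exact strength of $\GMT$ itself.

The main work is a new proof of $\ST$, which quotes from the Graph Minors series only a finite theorem on disjoint paths \cite{GM7}. As in \cite{GM19}, there is one induction on the labels in the interior of the surface and one on the labels along its boundary. The first runs along the given well-quasi-order, so it can be done outside an $\omega$-model. The second runs along well-quasi-orders that arise during the proof. We arrange that it concerns a $\Pi^1_1$ statement, so it can be done inside the model.

The use of minimal bad sequences along linked separations goes back to \cite{GM4}, and merging well-linked sets is an idea used by Korhonen \cite{Korhonen}. The reversal adapts Friedman's comparison of ordinal terms by gap embeddings \cite{Simpson85}. The use of the notation system of \cite{RT} for labelled theorems was proposed in \cite{KR}.

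\subsection*{Structure of this paper}
Section 2 states the principles. Section 3 introduces nets, the objects on which our proof of $\ST$ works. Section 4 proves the equivalences. Section 5 applies them to the graph minor theorem.

\section{Coded omega-models and paintings}
We follow \cite{Simpson} for second-order arithmetic. We write $\PCA$ for $\PCAo$ with the full induction scheme.

\begin{definition}
For a finitely axiomatized theory $T\supseteq\ACAo$, the principle $\RFN(T)$ says that every set belongs to a coded $\omega$-model of $T$.
\end{definition}

This principle implies $\ACAo$. Every instance of induction holds in a coded $\omega$-model, so we may reason in $\PCA$ inside a coded $\omega$-model of $\PCAo$.

A sequence $\langle x_i\rangle$ in a quasi-order is \emph{bad} if there are no $i<j$ with $x_i\le x_j$. A quasi-order without infinite bad sequences is a \emph{wqo}. A finite bad sequence $u$ codes the \emph{ideal} of all elements which are above no entry of $u$. If $x$ belongs to an ideal $I$, then $I\setminus x$ is the ideal whose code is extended by $x$. An ideal \emph{precedes} another if its code is a proper extension of the other's code. In a wqo, this relation is well-founded.

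Surfaces are compact and connected, and \emph{genus} means Euler genus. A \emph{cuff} is a boundary component.

\begin{definition}
A \emph{painting} in a surface $\Sigma$ consists of finitely many points, called nodes, and finitely many cells. A cell is a closed disc with an ordered list of two or three nodes on its boundary. Every node lies on a cell, and distinct cells meet only in nodes. The boundary of $\Sigma$ is covered by \emph{border cells}, each of which has two nodes and meets the boundary in an arc between them. The other cells meet the boundary only in nodes.

A painting is \emph{$3$-connected} if every simple closed curve which meets it in at most two nodes, and nowhere else, bounds a disc with at most one cell and with no node in its interior.
\end{definition}

\begin{definition}\label{inflation}
Let $\Gamma,\Gamma'$ be paintings with labelled cells. A \emph{linear inflation} of $\Gamma$ in $\Gamma'$ maps cells $z$ injectively to cells $\sigma(z)$, and nodes $v$ to disjoint sets of nodes $\sigma(v)$, so that the following hold.
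\begin{enumerate}
\item The cell $\sigma(z)$ has as many nodes as $z$, is a border cell exactly when $z$ is, and has a label at least as large.
\item If $v$ is the $i$-th node of $z$, then the $i$-th node of $\sigma(z)$ is in $\sigma(v)$.
\item Each $\sigma(v)$ is connected, where nodes on a common cell are adjacent.
\item Each border cell outside the image has both nodes in one set $\sigma(v)$. The boundary nodes in $\sigma(v)$, if there are any, form a path of such cells.
\end{enumerate}
\end{definition}

\begin{definition}
$\ST$ is the following statement from \cite{GM19}. For every surface $\Sigma$, every wqo $Q$ and every sequence $\langle\Gamma_i\rangle$ of $3$-connected paintings in $\Sigma$ with cells labelled in $Q$, there are $i<j$ and a linear inflation of $\Gamma_i$ in $\Gamma_j$.

$\PT$ says that, for every wqo $Q$, the $3$-connected planar graphs with vertices labelled in $Q$ are well-quasi-ordered by minors. Here the branch set of a vertex must contain a vertex whose label is at least as large.
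\end{definition}

We use one finite theorem of Robertson and Seymour. It belongs to the part of their series which can be formalized in $\ACAo$ \cite[Section 2]{KR}. Call a closed curve \emph{trivial} if it bounds a disc or surrounds a cuff. Call an arc with both ends on the boundary \emph{trivial} if it cuts off a disc.

\begin{theorem}[{\cite[(6.1)]{GM7}}]\label{paths}
Let $M$ be a forest drawn in a surface with at least three cuffs. There is a number $\theta$ with the following property. Let $\Gamma$ be a graph drawn in this surface, with the same vertices on the boundary as $M$. Consider closed curves and arcs which meet $\Gamma$ only in vertices. Suppose that
\begin{itemize}
\item those with fewer than $\theta$ vertices are trivial, and
\item a closed curve which surrounds a cuff, possibly touching it, has at least as many vertices as the cuff.
\end{itemize}
Then $\Gamma$ contains a forest homoplastic to $M$. That is, after a homeomorphism fixing the boundary, the two forests join the same boundary vertices by homotopic paths.
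\end{theorem}

\section{Nets}
We work with the medial graph of a painting. In it, deletion and contraction become a single operation, and separations become edge cuts. Throughout, \emph{bounded} means bounded along the sequence under discussion.

\begin{definition}
A \emph{net} has finitely many labelled \emph{cells} and finitely many numbered \emph{roots}. A cell $z$ has \emph{ports} $1,\dots,\deg z$, where $\deg z$ is even and positive. The \emph{edges} form a perfect matching of the ports and roots. Labels come from a quasi-order in which comparable labels belong to cells of equal degree.

To \emph{smooth} a cell, choose a non-crossing perfect matching of its ports, delete the cell, splice the edges along the matching, and discard closed loops. We write $H\le G$ if $H$ can be obtained from $G$ by smoothing cells and lowering labels. The numbers of the roots and of the remaining ports are preserved.
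\end{definition}

A net is \emph{closed} if it is connected and has no roots. Colour the corners $(1,2),(3,4),\dots$ of each cell black, and its other corners white. Attach a disc, called a \emph{face}, to every cycle which alternates between edges and corners of one colour. This draws a closed net in a closed surface, with a black and a white face at each edge. Curves in this surface are simple and avoid the cells. The \emph{length} of a curve is its number of crossings with edges.

Let $X$ be a set of cells of a closed net $G$. Its \emph{order} $\lambda(X)$ is the number of edges with exactly one end in $X$. We regard $X$ as a net whose roots are these edges. A \emph{piece} is such a net in which some further edges may have been cut into pairs of roots. When the number of roots is bounded, their numbering does not affect whether a class of nets is a wqo.

\begin{lemma}[$\ACAo$]\label{glue}
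Suppose that each net in a sequence is glued from a bounded number of nets, which have boundedly many roots and come from finitely many wqo classes. Then the sequence is not bad.
\end{lemma}
\begin{proof}
Pass to a subsequence with a constant gluing pattern, and then to one which increases in each coordinate.
\end{proof}

A \emph{post} is a cell whose label occurs only once in the net and is comparable only with itself. We close a connected piece $D$ of $G$ by attaching its roots to posts. The result $D^+$ is such that $D_1^+\le D_2^+$ implies $D_1\le D_2$. There are two cases.
\begin{enumerate}[label=(C\arabic*)]
\item Some non-contractible closed curve misses $D$, that is, it crosses no edge inside $D$. Take a neighbourhood of $D$, and cap with a post each of its boundary circles which meets roots. Then $D^+$ has smaller genus than $G$. Each face of $D^+$ is a face of $G$ or is incident with a post.
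\item No such curve exists. Then the complement of $D$ in the surface consists of discs. We use this case only when no further edges have been cut. Each component of $G-D$ lies in a disc of its own, and we contract it to a post. The surface is unchanged. Each face incident with $D$ survives, and every other face is \emph{swallowed} by one post.
\end{enumerate}

\begin{definition}
A nonempty set of cells is \emph{well-linked} if it is not the disjoint union of two nonempty sets of smaller order.
\end{definition}

A well-linked set $A$ is connected. For any $X$, one of $A\cap X$ and $A\setminus X$ has order at least $\lambda(A)$. By submodularity,
\begin{equation}\label{round}
\begin{aligned}
\lambda(A\cap X)\ge\lambda(A)&\ \Longrightarrow\ \lambda(X\cup A)\le\lambda(X),\\
\lambda(A\setminus X)\ge\lambda(A)&\ \Longrightarrow\ \lambda(X\setminus A)\le\lambda(X).
\end{aligned}
\end{equation}

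\begin{definition}
Fix a nonempty set of cells of $G$, called \emph{anchors}. A \emph{region} is a nonempty set $T$ of cells without anchors such that every component of $G-T$ contains an anchor. Its \emph{rim} consists of its cells which have a neighbour outside $T$. A \emph{block} is a well-linked region.

A \emph{decomposition} of $T$ is a partition into well-linked sets, called \emph{atoms}. It is \emph{$j$-reduced} if no block of order at most $j$, other than $T$, is a union of two or more atoms.
\end{definition}

By \eqref{round}, any $X\subseteq T$ can be \emph{rounded} to a union of atoms of no larger order, by adding or removing the atoms which $X$ splits. There are at most $\lambda(X)$ such atoms.

\begin{lemma}\label{cover}
Let $Y$ be a union of atoms of $T$.
\begin{enumerate}
\item $Y$ is covered by at most $2^{\lambda(Y)}$ blocks of order at most $\lambda(Y)$. Each of them is a union of atoms and contains no cell of the rim outside $Y$.
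\item Let the decomposition be $j$-reduced, and let $\lambda(Y)\le j$. If $Y$ does not contain the rim, it has at most $2^j$ atoms. If it does, then $T\setminus Y$ has at most $2^j$ atoms.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on $\lambda(Y)$. Add to $Y$ the components of $G-Y$ without anchors. They are unions of atoms of $T$ and avoid the rim. The result is a region of no larger order. If it is well-linked, we are done. Otherwise it splits into two sets of smaller order. By \eqref{round}, each split atom can be moved to one side without increasing the order of either side. Apply the induction hypothesis to both sides.

(2) In the first case no covering block is $T$, so each of them is an atom. In the second case $T\setminus Y$ avoids the rim and has order at most $\lambda(Y)$.
\end{proof}

In particular, if $\lambda(T)\le j$ and $T$ has a $j$-reduced decomposition with more than $2^{j+1}$ atoms, then $T$ is connected.

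The next lemma is our only use of minimal bad sequences.

\begin{lemma}[$\PCA$]\label{reduce}
Let $\langle T_i\rangle$ be a bad sequence of regions of bounded order. Suppose that they have decompositions whose atoms have bounded order and form a wqo class. Then, for every $j$, there is a bad sequence $\langle T'_i\rangle$ with $j$-reduced decompositions whose atoms form a wqo class.

Moreover, each $T'_i$ is some $T_n$, or a block of order at most $j$ which is a union of atoms of $T_n$. Each atom of $T'_i$ is an atom of $T_n$, or a block of order at most $j$ which is a union of such atoms.
\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=0$ is trivial, so suppose that the decompositions are $(j-1)$-reduced. Let $\mathcal B$ consist of the blocks of order $j$ which are properly contained in some $T_i$ and are unions of at least two atoms.

We first show that if $C\subsetneq D$ are in $\mathcal B$, then $C\le D$ for a suitable numbering of the roots of $C$. Suppose that $C\subseteq X\subseteq D$ and $\lambda(X)<j$. Round $X$, and apply Lemma \ref{cover}(1) in $D$, with $C$ treated as one atom. We obtain a block of order less than $j$ between $C$ and $D$, which is impossible.

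By Menger's theorem, $j$ edge-disjoint paths therefore run from the roots of $D$ to the roots of $C$. The remaining edges at the cells of $D\setminus C$ form cycles. Direct the paths and the cycles. Each cell of $D\setminus C$ then has equally many incoming and outgoing ports, and these can be matched without crossings. The resulting smoothings turn $D$ into $C$.

If $\mathcal B$ is a wqo, partition each $T_i$ into as few atoms and members of $\mathcal B$ as possible. These decompositions are $j$-reduced, and we are done.

Otherwise take a bad sequence $\langle D_i\rangle$ in $\mathcal B$ which is minimal with respect to the number of cells. Let $\mathcal B'$ consist of the members of $\mathcal B$ properly contained in some $D_i$. We claim that $\mathcal B'$ is a wqo. If not, it has a bad sequence with $C_m\subsetneq D_{i(m)}$. After passing to a subsequence and renumbering roots, we have $C_m\le D_{i(m)}$, and $i(0)$ is the least of the indices $i(m)$. Then $D_0,\dots,D_{i(0)-1},C_0,C_1,\dots$ is bad, contrary to minimality. Now partition each $D_i$ into as few atoms and properly contained members of $\mathcal B$ as possible.
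\end{proof}

The following lemma allows us to treat a well-linked disc as a cell. It is a form of the theorem of Okamura and Seymour \cite{OS}.

\begin{lemma}\label{disc}
Let a well-linked set $A$ be drawn in a disc, with its roots on the boundary. Every non-crossing perfect matching $M$ of the roots can be obtained by smoothing the cells of $A$.
\end{lemma}
\begin{proof}
Draw $M$ in the disc, and let $\tau$ be its dual tree, coloured black and white. Each boundary interval between consecutive roots determines a vertex of $\tau$. Since $A$ is well-linked, an arc which separates $a$ roots from the other $b$ has length at least $\min(a,b)$. So the map from boundary intervals to $\tau$ does not increase distances, where the distance of two faces is the least length of an arc between them.

Extend this map to all faces, one at a time, preserving colours and not increasing distances. For a new face, the balls in $\tau$ in which its value must lie intersect pairwise. Hence they have a common vertex. If this vertex has the wrong colour, then by parity its neighbours also lie in all the balls.

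Each edge of $A$ is now assigned an edge of $\tau$. The corners of a cell give a closed walk in $\tau$. Cancelling its backtracks gives a non-crossing matching in which matched ports have the same edge of $\tau$. These smoothings produce $M$.
\end{proof}

\begin{lemma}\label{route}
Let $\Sigma_0$ have at least three cuffs. Let $M$ be a system of disjoint arcs with ends on every cuff, which cuts $\Sigma_0$ into discs coloured alternately black and white. There is $\theta_0$ with the following property.

Let $G$ be a net drawn in $\Sigma_0$ whose faces are discs, whose roots are the ends of $M$, and whose colours agree with those of $M$ on the boundary. Suppose that
\begin{enumerate}[label=(\roman*)]
\item all closed curves and arcs of length less than $\theta_0$ are trivial, and
\item the length of a closed curve surrounding a cuff is at least the number of roots on that cuff.
\end{enumerate}
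Then the cells of $G$ can be smoothed so that its roots are joined as in $M$.
\end{lemma}
\begin{proof}
Replace each cell of degree $2m$ by $m$ chords which join opposite ports and cross pairwise. A curve through such a gadget can be pushed out on its shorter side without becoming longer. So (i) and (ii) persist, and we may assume that all cells have degree $4$.

By (i) and (ii), no face meets the boundary in two intervals. Form a graph $\Gamma$ with a vertex in each black face, on the boundary if the face meets it, and an edge through each cell. In each black disc of $M$, draw a tree joining the boundary vertices which lie in it. A curve through $\ell$ vertices of $\Gamma$ gives a curve of length at most $2\ell$. So Theorem \ref{paths} applies for large $\theta_0$.

Take the resulting forest in $\Gamma$. Smooth each cell so that it joins its two black corners exactly when its edge is in the forest. The roots are then joined along the boundaries of neighbourhoods of the trees. This pairing depends only on the homotopy classes of the paths in the trees, so it is the pairing of $M$.
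\end{proof}

\section{The equivalences}
We first derive $\ST$ from $\RFN(\PCAo)$. Fix a wqo $Q$ of labels for cells of degrees $4$ and $6$.

If the surface of a closed net is orientable, we fix an orientation. The \emph{type} of a cell with label $q$ is then $(q,+)$ or $(q,-)$, according to the direction of its ports. In a non-orientable surface the cell has both types. Let $I$ range over the ideals of the wqo $Q\times\{+,-\}$, together with $\varnothing$, which precedes all of them.

A \emph{chain} is a finite sequence of sets of cells in which consecutive sets are incident with a common face.

\begin{definition}
An \emph{$(I,g,c)$-sequence} is a sequence of closed nets of genus at most $g$ with the following structure. Each net has $c$ \emph{marked faces}, not necessarily distinct. Its cells are partitioned into \emph{parts}, which are single \emph{ordinary cells} and at least one \emph{special part}. We require:
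\begin{enumerate}[label=(\alph*)]
\item All types of ordinary cells are in $I$. If $X$ is a set of ordinary cells and $z\in X$, then $\lambda(X)\ge\deg z$.
\item The special parts are well-linked, have bounded order, and form a wqo class.
\item For some $d$, each special part is joined to a marked face by a chain of at most $d$ parts, itself included.
\end{enumerate}
$\F(I,g,c)$ says that no $(I,g,c)$-sequence is bad.
\end{definition}

Order the triples $(I,g,c)$ lexicographically. \emph{In Lemmas \ref{genus} to \ref{step} we reason in $\PCA$, fix $(I,g,c)$, and assume $\F$ for all earlier triples.}

\begin{lemma}\label{genus}
Let $\langle G_i\rangle$ be an $(I,g,c)$-sequence, and let $T_i$ be a union of parts of $G_i$, of bounded order. Suppose that for each $i$ some non-contractible closed curve crosses only boundedly many edges with an end in $T_i$. Then $\langle T_i\rangle$ is not bad.
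\end{lemma}
\begin{proof}
Remove the special parts which contain a crossed edge, and cut the other crossed edges. What remains has boundedly many components. Close them by (C1), declare the posts special, and mark all faces at posts as well as the surviving marked faces.

Conditions (a) and (b) are inherited. Condition (c) holds because a chain can be stopped at the first face which does not survive. So the closed components form $(I,g-1,c')$-sequences for some $c'$. Now apply Lemma \ref{glue}.
\end{proof}

\begin{lemma}\label{normal}
Suppose that there is a bad $(I,g,c)$-sequence. Then there is one with the same $d$ in which every special part is a single cell, one of these cells is designated as a post, and the following holds for some $e$.
\begin{enumerate}
\item[(d)] If $X$ contains no post, $z\in X$ is special and $\lambda(X)<\deg z$, then $X$ omits at most $e$ special cells other than posts.
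\end{enumerate}
\end{lemma}
\begin{proof}
Let $k$ bound the orders of all parts. Take the cells of one special part as anchors. The other cells form a region, decomposed into parts. By Lemma \ref{glue}, these regions contain a bad sequence. Lemma \ref{reduce} then gives a bad sequence of $k$-reduced regions $T$. By Lemma \ref{glue}, we may assume that each has more than $2^{k+1}$ atoms. So $T$ is connected. So is $G-T$, because the anchors form a connected set.

Each atom $A$ lies in a block as in Lemma \ref{cover}(1). This block is not $T$, since otherwise $A$ would contain the rim and $T$ would have at most $2^k+1$ atoms. So the block is $A$, and $G-A$ is connected.

Apply Lemma \ref{genus} to $T$, and to $T\setminus A$ together with Lemma \ref{glue}. We may thus assume that no non-contractible curve misses $T$ or any $G-A$. Hence $G-T$ and all atoms lie in discs as in (C2).

Contract $G-T$ to a post. Contract each atom which contains a special part to a special cell, labelled by that atom. Replace a swallowed marked face by any face at the cell which swallows it. By Lemma \ref{disc}, the new sequence is bad. Condition (a) is inherited, and chains do not become longer.

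For (d), view $X$ as a subset of $T$ and round it to $X'$. This does not change its special cells. If $X'$ did not contain the rim, Lemma \ref{cover}(1) would give a block other than $T$ which contains the atom $z$ and has smaller order. This is impossible. So $X'$ contains the rim and omits at most $2^k$ atoms.
\end{proof}

\begin{lemma}\label{peel}
Suppose that there is a bad $(I,g,c)$-sequence. Then $I\ne\varnothing$, and there is a bad $(I,g,c)$-sequence with $d=1$.
\end{lemma}
\begin{proof}
By Lemma \ref{normal}, we may assume that the special parts are cells of bounded degree. The distance of a cell from a face $f$ is the least length of an arc from $f$ to a face at that cell. Let $f_1,\dots,f_c$ be the marked faces. There are bounds $d_1,\dots,d_c$ such that each special cell can be assigned to some $f_t$ at distance at most $d_t$. We show how to replace one bound $d_t$ by $\max(d_t-1,0)$ without increasing the others.

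\emph{Removing cuts of order $2$.} Take one special cell as the anchor. Apply Lemma \ref{reduce} with $j=2$ to the other cells, starting with single cells as atoms. For each resulting region $T$, replace $G-T$ by a post, which has degree $2$ if $\lambda(T)=2$. Replace each atom of order $2$ by a special cell of degree $2$, labelled by that atom. By (a), such an atom contains a special cell, and the new cell inherits its assignment.

The two faces at a cut of order $2$ are adjacent and survive this replacement. A swallowed marked face can be replaced by either of them. So the bounds $d_t$ remain valid, and the genus does not increase.

Every set of order $2$ without the post is a block. It is therefore $T$ or a single cell of degree $2$. By Lemma \ref{glue}, we may assume that the nets are large. Then the cells of degree $2$ occur in runs of at most three. Absorb each run into the label of a cell at one of its ends. This cell becomes special if it was not, with the assignment of a cell of the run. We obtain a bad sequence in which no set has order $2$.

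Put $f=f_t$. A face which shares two edges with $f$ gives a closed curve of length $2$, and this curve must be non-contractible. By Lemma \ref{genus}, we may assume that no such face exists. We may also assume that all the nets have the same surface and at least two cells.

\emph{Removing the boundary of $f$.} The edges of $f$ form a closed trail $C$. Delete these edges and their ports. This merges $f$ with its neighbours into a face $f'$, which is a disc because each neighbour is attached along one edge. So the new net $G'$ is closed and has the same surface.

Declare all cells on $C$ special. Record in their labels which corners belonged to $f$, and the directions in which $C$ passed these corners. Assign the newly special cells to $f'$. Condition (a) is inherited, since no edge at a remaining ordinary cell was deleted. Positive distances from $f$ drop by one, and no distance increases.

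We claim that $G'_i\le G'_j$ implies $G_i\le G_j$. Carry out the smoothings in the surface of $G'_j$. The result is a drawing of $G'_i$, and its faces are discs because the two nets have the same genus. Represent each former corner of $f$ by a tick pointing into $f'$. The ticks of the surviving cells can be joined by a star inside $f'_j$, which is contained in $f'_i$. So they occur in the same cyclic order along $C_i$ and along $C_j$. The recorded directions exclude a reversal.

Now smooth $G_j$ in the same way, and let $C_j$ pass through each smoothed cell. This adds pairs of adjacent ports to the matchings, so they remain non-crossing. The result is $G_i$, which proves the claim.

By induction we reach $d_1=\dots=d_c=0$, which gives $d=1$. If $I=\varnothing$, we continue. Every cell is then special. An application of the procedure to $f_t$ increases no degree, and it removes each cell assigned to $f_t$ or lowers its degree. After boundedly many applications no cell is left, a contradiction.
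\end{proof}

\begin{lemma}\label{step}
$\F(I,g,c)$ holds.
\end{lemma}
\begin{proof}
Suppose not. By Lemmas \ref{peel} and \ref{normal}, we have $I\neq\varnothing$, and there is a bad sequence with the following properties. Its nets have genus $g$ and satisfy (a) and (d). Their special parts are cells of bounded degree, and each of these has a chosen corner in a marked face.

Orient the marked faces, using the orientation of the surface if there is one. Add to the label of a special cell its chosen corner and the direction of its ports. Let $R$ be the resulting wqo of labels of the special cells other than posts. \emph{The wqo $R$ and the constant $e$ stay fixed for the rest of the proof.}

A \emph{scheme} gives a cyclic sequence for each marked face. Its entries are posts and ideals of $R$, and at least one post occurs in the scheme. A net \emph{obeys} the scheme if the special cells around each marked face can be divided into consecutive intervals which match the entries. An ideal is matched by a possibly empty interval with labels in that ideal.

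The \emph{weight} of a scheme is the pair consisting of its multiset of ideals and the total degree $s$ of its posts. We order weights lexicographically, using the multiset extension of ``precedes''. This order is well-founded.

For each weight, consider the closed nets of genus $g$ which satisfy (a) and (d) and obey a scheme of that weight. The assertion that they form a wqo is $\Pi^1_1$, and it fails for some weight. By $\Pi^1_1$-comprehension, there is a minimal such weight. Take a bad sequence of this weight, with a constant scheme and surface $\Sigma$. By $\F(\varnothing,g,c)$ and $\F(I,g,c-1)$, we may assume that each net has an ordinary cell and has distinct marked faces.

Let $H$ be the first net. Insert two copies of one of its ordinary cells into edges, joining their spare ports by small loops. Then $H$ has at least three ordinary cells, and $H\not\le G$ for all later nets $G$. From now on, the anchors are the posts.

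We will close pieces in the following way.
\begin{itemize}
\item[$(\dagger)$] Let $D$ be a connected set of cells without posts, to which (C2) applies. Choose a special cell in each component of $G-D$. In the cyclic sequences, put each new post in the place of the chosen cell, and delete the other cells outside $D$. Replace a swallowed marked face by any face at the post which swallows it. Then $D^+$ satisfies (a) and (d).
\end{itemize}
Pieces to which (C1) applies are handled by Lemma \ref{genus}.

\medskip\noindent\emph{Step 1: blocks of small order.}
Let $D$ be a block of order less than $s$. If we choose posts in $(\dagger)$, then $D^+$ obeys a scheme of smaller weight. Hence these blocks form a wqo class.

Let $G^\circ$ be the set of cells other than posts. Partition it into single cells and blocks of order less than $s$, with as few members as possible. Call these members the \emph{low atoms}. Rounding and Lemma \ref{cover}(1) give:
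\begin{equation}\label{low}
\text{a subset of $G^\circ$ of order less than $s$ meets at most $2^s+s$ low atoms.}
\end{equation}

\noindent\emph{Step 2: reduction.}
Around each ordinary cell of $H$, take a small disc. In each marked face which carries special cells, join their chosen corners by a star, and take a thin disc around this star and these cells. Call these discs \emph{holes}. Deleting them leaves a surface $\Sigma_0$ with a system of arcs $M$. Let $\theta_0$ be given by Lemma \ref{route}, and let $\theta$ be $2\theta_0$ plus the number of ports of $H$.

Choose $k\ge\max(2\theta,s)$ which bounds all degrees, and put $N=2^{k+1}+e$. Apply Lemma \ref{reduce} with $j=k$ to the regions $G^\circ$ and their low atoms. We obtain a bad sequence of $k$-reduced regions $T$, each in a net $G$ with $H\not\le G$. We may assume that $T$ has more than $3N$ atoms. So it is connected, and by Lemma \ref{genus} we may assume that (C2) applies to it.

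Call a set of cells, or a disc, \emph{small} if it contains cells of at most $N$ atoms of $T$. We note three facts.

First, \emph{if $\lambda(X)\le\theta$, then $X$ or its complement is small.} Indeed, one of $T\cap X$ and $T\setminus X$ has order at most $k/2+\theta\le k$. Round this set, which affects at most $\theta$ atoms, and use Lemma \ref{cover}(2).

Second,
\begin{equation}\label{posts}
\text{the order of a small set is at least the total degree of its posts.}
\end{equation}
If this failed for $X$, then $G^\circ\setminus X$ would have order less than $s$. By \eqref{low}, $T$ would have at most $2N$ atoms.

For the third fact, call the atoms of $T$ and the components of $G-T$ \emph{areas}. Say that two cells or faces are \emph{near} if they are joined by a chain of at most $3N$ areas. Then
\begin{equation}\label{near}
\text{two cells in a small disc with boundary of length at most $\theta$ are near.}
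\end{equation}
Indeed, follow an arc between them inside the disc. Every edge which it crosses has an end in the disc or crosses the boundary. So a chain can be formed from at most $N+s+\theta\le3N$ areas.

\medskip\noindent\emph{Step 3: four obstructions.}
We show that each of the following cases occurs for only finitely many $T$. In each case we may assume that the data taken from $H$ are constant.

\emph{(A) Some closed curve of length at most $\theta$ bounds no small disc.} If the curve is non-contractible, Lemma \ref{genus} applies. Otherwise $\Sigma$ is not a sphere, and the outside of the disc bounded by the curve is small. Remove from $T$ the atoms with a cell outside this disc. A non-contractible curve outside the disc crosses at most $\theta$ edges with an end in the remainder. Apply Lemmas \ref{genus} and \ref{glue}.

\emph{(B) Two marked faces are near.} In $T^+$, take as special parts the posts, the atoms which contain special cells, and the atoms on a short chain between the two faces. The cells of the other atoms remain ordinary. Replace swallowed marked faces as before. One of the two faces can now be unmarked, and $\F(I,g,c-1)$ applies.

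\emph{(C) The following choice fails.} Go through the ordinary cells of $H$. For a cell of type $q$, choose an ordinary cell of $T$ which has a type $\ge q$ and is near no marked face and no cell chosen earlier.

Suppose that this fails at $q$. In $T^+$, take as special parts the posts, the atoms which contain special cells, and all atoms near a marked face or a chosen cell. Mark a further face at each chosen cell. All remaining ordinary cells have their types in $I\setminus q$. So $\F(I\setminus q,g,c')$ applies for some $c'$.

\emph{(D) The following choice fails.} Consider an ideal $J$ of the scheme whose interval in $H$ has labels $x_1,\dots,x_r$, with $r\ge1$. Scan those cells of the corresponding interval of $G$ which lie in $T$. First skip a segment which meets $2N+1$ atoms. Then search for the first cell with label $\ge x_1$, and choose it. Skip another such segment, search for a label $\ge x_2$, and so on. After choosing the $r$-th cell, skip one more segment.

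Suppose that the scan reaches the end of the interval too early. Remove from $T$ the boundedly many atoms which contain skipped or chosen cells. The remainder has boundedly many components $D$, of bounded order. Every component of $G-D$ contains a post or a removed atom. In $(\dagger)$, choose a post if possible, and a skipped or chosen cell otherwise.

The cells of the interval which remain in $D$ lie in at most $r$ searched segments. The $i$-th of these has labels in $J\setminus x_i$. So $D^+$ obeys a scheme in which $J$ is replaced by posts and by ideals preceding $J$. This scheme has smaller weight, and only finitely many such schemes arise. Apply Lemma \ref{glue}.

\medskip\noindent\emph{Step 4: embedding $H$.}
Take $T$ for which none of (A)--(D) occurs. Call the posts of $G$ and the cells chosen in (C) and (D) \emph{terminals}. They correspond to the cells of $H$. Form holes around the terminals as we did in $H$.

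The cyclic orders of ports on corresponding holes agree. If $\Sigma$ is orientable, they agree with respect to its orientation. By the classification of surfaces, we can identify the complement of the holes with $\Sigma_0$ so that corresponding ports coincide. If we verify (i) and (ii) of Lemma \ref{route}, then $H\le G$, which is the desired contradiction.

By \eqref{near}, a small disc with boundary of length at most $\theta$ contains at most one hole. Since (A) fails, closed curves of length less than $\theta_0$ are therefore trivial.

Consider an arc of length less than $\theta_0$. Let $U$ be a thin neighbourhood of the arc and of the holes at its ends. Then $U$ is small. It has at most two boundary curves, each of length at most $\theta$, and each of them bounds a small disc. One of these discs contains $U$, since otherwise three small sets would cover $T$. So both ends are on one hole, and the arc cuts off a disc. This proves (i).

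For (ii), suppose that a curve surrounds a hole and is shorter than the number of ports on it. Let $E$ be the disc which it bounds around this hole. The other side contains at least two holes, so $E$ is small.

If the hole belongs to an ordinary terminal, then $E$ contains no special cell, by \eqref{near} and the choice in (C). This contradicts (a).

Suppose that the hole belongs to a marked face $f$. Let $z_1,\dots,z_m$ be its terminals other than posts. Let $X_i$ be the set of cells reachable from $z_i$ along edges lying inside $E$.

We claim that $X_i$ contains no other terminal $z'$. If it did, a path from $z_i$ to $z'$ and an arc through the star would form a closed curve in $E$. This curve splits $f$ into two parts, and one of them lies on the side contained in $E$. Then $E$ contains one of the two skipped segments on either side of $z_i$. This is impossible, because $E$ is small.

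In particular, $X_i$ contains no post. It meets at most $N$ atoms, so it omits more than $N\ge e$ skipped cells. By (d), we have $\lambda(X_i)\ge\deg z_i$. The remaining cells in $E$ form a small set $X_0$ which contains the posts of this hole. The length of the boundary of $E$ is at least $\sum_{i=0}^m\lambda(X_i)$. By \eqref{posts}, this sum is at least the number of ports on the hole, a contradiction.
\end{proof}

\begin{lemma}[$\RCAo$]\label{upper}
$\RFN(\PCAo)$ implies $\ST$.
\end{lemma}
\begin{proof}
Let $\Sigma$, $Q$ and $\langle\Gamma_i\rangle$ be given. Take a coded $\omega$-model $\M$ of $\PCAo$ which contains them. The triples for which $\F(I,g,c)$ fails in $\M$ form a set, by arithmetical comprehension. Since $Q$ is really a wqo, this set has a minimal element if it is nonempty. So it is empty, by Lemma \ref{step} applied in $\M$.

Cap the cuffs of $\Sigma$ with discs. Turn $\Gamma_i$ into a net $G_i$ as follows. The black corners of a cell are its nodes, in the given order. Consecutive cells around a node are joined by an edge, so that the node becomes a black face. By $3$-connectedness, the regions of $\Gamma_i$ are discs. Hence $G_i$ is closed, and its surface is the capped surface.

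Mark the caps, and declare the border cells special. Record in the label of a border cell its cap, its corner in the cap, and the direction of its ports. If $\Sigma$ has no cuffs, declare one cell special, with three nodes if possible, and mark a face at it.

We check (a). Suppose that $X$ is a connected set of ordinary cells, $z\in X$ and $\lambda(X)<\deg z$. The boundary of a neighbourhood of $X$ gives closed curves which pass through nodes at most twice in total. A curve through just one node cannot have cells on both sides at that node. So there is a single such curve, it passes through two nodes, and $z$ has three nodes. The curve bounds a disc which contains only a cell with two nodes. This disc is on the side opposite to $X$. But that side contains two border cells or a special cell with three nodes, a contradiction.

Thus $\langle G_i\rangle$ is an $(I,g,c)$-sequence in $\M$ for some triple, and $G_i\le G_j$ for some $i<j$. Carry out the smoothings in the surface. As in Lemma \ref{peel}, the faces of the result are discs, each cap of $\Gamma_j$ lies in the corresponding cap of $\Gamma_i$, and the border cells keep their cyclic order.

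Let $\sigma(v)$ consist of the nodes of $\Gamma_j$ which the smoothings join to the black face $v$. Then (1)--(3) of Definition \ref{inflation} hold. Consider a boundary node of $\Gamma_j$ between the images of two consecutive border cells with common node $v$. Its edge on the cap either becomes part of the edge between these two images or is discarded. So this node lies in $\sigma(v)$ or in none of the sets. Adding all such nodes to $\sigma(v)$ gives (4).
\end{proof}

We turn to the reversal. For a linear order $W$, let $\OT(\Omega_\omega\cdot W)$ be the notation system of Rathjen and Thomson. It is also described in \cite[Section 4]{KR}.

\begin{theorem}[\cite{RT}]\label{RTthm}
Over $\RCAo$, $\RFN(\PCAo)$ is equivalent to the assertion that $\OT(\Omega_\omega\cdot W)$ is well-ordered for every well-order $W$.
\end{theorem}

We recall the properties of this system that we need. A term below $\Omega_\omega$ is a non-increasing finite sum of \emph{principal} terms, and sums are compared lexicographically. A general term is a pair $(w,\alpha)$ with $w\in1+W$ and $\alpha<\Omega_\omega$. It stands for $\Omega_\omega\cdot w+\alpha$, and pairs are compared lexicographically. A principal term $p$ has a \emph{level} $\ell(p)\in\mathbb N$, and terms of lower level are smaller. There are three kinds of principal terms.
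\begin{itemize}
\item $\Omega_n$, for $n\ge1$, is the least principal term of level $n$.
\item $\omega^\alpha$ has the level of the first summand of $\alpha$, or level $0$ if $\alpha=0$. It is larger than each summand of $\alpha$. Terms of this kind are compared by their exponents.
\item $\psi_n(w,\alpha)$ has level $n$. It is larger than $\omega^\beta$ whenever it is larger than all summands of $\beta$. Terms of this kind and of equal level are compared by their arguments.
\end{itemize}
We view a principal term as a rooted tree of \emph{nodes}, whose children are the summands of $\alpha$. The normal form condition is the following.
\begin{itemize}
\item[(NF)] If $\psi_m(w',\alpha')$ is reached from $\psi_n(w,\alpha)$ through nodes of level at least $n$, and $m\ge n$, then $(w',\alpha')\le(w,\alpha)$.
\end{itemize}
Let the \emph{rank} $\rho(p)$ be the largest level of $p$ and its children.

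\begin{lemma}\label{rank}
Let $p=\psi_n(w,\alpha)$ and $p'=\psi_m(w',\alpha')$ be as in (NF). If $w'=w$, then $\rho(p')\le\rho(p)$.
\end{lemma}
\begin{proof}
Since $\alpha'\le\alpha$, the children of $p'$ have level at most $\rho(p)$. Suppose that $m>\rho(p)$. Let $q$ be the last node of level at most $\rho(p)$ on the path from $p$ to $p'$. It has a child of higher level, so it has the form $\psi_l(w'',\alpha'')$. Two applications of (NF) give $(w,\alpha')\le(w'',\alpha'')\le(w,\alpha)$. Hence $\alpha''\le\alpha$. But $\alpha''$ has a summand of level greater than $\rho(p)$, a contradiction.
\end{proof}

We represent a principal term by a tree $S$ with a height function $h$. Each node $p$ has a \emph{summit} $s_p$ of height $\rho(p)+4$ and a \emph{foot} of height $\ell(p)+3$. The summit of $p$ is joined by a path to the foot of $p$ and to the foot of each child. Along such a path, the heights are $a,\ a-1,\ a-1,\ a-2,\dots,b$, where $a$ is the height of the summit and $b\le a-1$ is that of the foot. Let $o$ be the foot of the whole term.

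Next we extend $S$ to a plane triangulation $P(S)$. Draw $S$ in the plane and walk once around it. Write down each visited vertex twice, to obtain a cyclic sequence $\langle v_i\rangle$. Add a vertex $r$. For each $i$, add a path $x_{i,0},\dots,x_{i,h(v_i)}$ from $r$ to $v_i$. Put $m_i=\min(h(v_i),h(v_{i+1}))$. Add the edges $x_{i,y}x_{i+1,y}$ for $1\le y\le m_i$, and $x_{i,y}x_{i+1,y+1}$ for $1\le y<m_i$, omitting loops and edges already present.

The result is a simple triangulation, so it is $3$-connected. Put $h(x_{i,y})=y$, and put $\pr(x_{i,y})=v_i$ for $y\ge1$. The following properties are immediate.
\begin{itemize}
\item $h$ is the distance from $r$.
\item $S$ is an induced subgraph, and no vertex outside $S$ has a lower neighbour in $S$.
\item $\pr$ maps adjacent vertices to equal or adjacent vertices of $S$.
\item Every vertex of $\pr^{-1}(t)$ lies on a shortest path from $t$ to $r$.
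\end{itemize}
We give private labels to $r$, to $o$, to the summits of the nodes $\Omega_n$, and to the summits of the nodes $\omega^\alpha$. These four labels are incomparable with each other and with $1+W$. The summit of $\psi_n(w,\alpha)$ has the label $w$. All other vertices have a label below all of these.

\begin{lemma}[$\RCAo$]\label{reflect}
Let $S$ and $S'$ represent principal terms $p_0$ and $p'_0$. If $P(S)$ is a labelled minor of $P(S')$, then $p_0\le p_0'$.
\end{lemma}
\begin{proof}
Extend the branch sets so that they cover $P(S')$. Contracting them gives a planar graph which contains $P(S)$ as a spanning subgraph, and hence equals it. So we have a map $\pi\colon P(S')\to P(S)$ which has connected fibres and does not increase distances.

The labels give $\pi(r')=r$ and $\pi(o')=o$. Therefore $h(\pi(x))\le h(x)$ for all $x$. The labels also give an injection $\varphi$ on nodes with $\pi(s_{\varphi(p)})=s_p$. It preserves the kind of a node and does not decrease $w$ or the rank.

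For a connected set $A\subseteq S$, the set $\hat A=\pr(\pi^{-1}(A))\subseteq S'$ is connected. We use three facts.

(1) \emph{Suppose that $t\in\hat A$ and that all heights in $A$ are at least $m$. Then $h(t)\ge m$, and equality implies $\pi(t)\in A$.} This holds because $t$ is the unique highest vertex of $\pr^{-1}(t)$.

(2) \emph{Suppose that $t\in S'$, $\pi(t)\in S$ and $h(\pi(t))=h(t)$. If $A$ avoids all strictly descending paths in $S$ which start at $\pi(t)$, then $t\notin\hat A$.} Indeed, $\pi$ maps a shortest path from $t$ to $r'$ to a strictly descending path. Once such a path leaves $S$, it does not return.

(3) \emph{Suppose that $\rho(p)=\rho(\varphi(p))$. Then there are distinct children $q'$ of $\varphi(p)$, one for each child $q$ of $p$, such that $\varphi(q)$ is $q'$ or a descendant of $q'$.}

To prove (3), put $t=s_{\varphi(p)}$. A component $K$ of $S-s_p$ begins with two vertices $u,u'$ of height $h(t)-1$. By (2), the set $\widehat{K-u}$ lies in one component $K'$ of $S'-t$. Apply (1) to $\{s_p,u,u'\}$. It shows that the neighbour of $t$ in $K'$ is mapped to $u$ or $u'$. Hence $K\mapsto K'$ is injective. It sends the component of $o$ to the component of $o'$, and (3) follows.

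A \emph{ridge} for $p$ is a path in $S$ which starts at $o$ or at the summit of a proper ancestor of $p$, ends at $s_p$, and has all heights at least $\ell(p)+3$. We prove the following by induction on the total size of $p$ and $p'$.
\begin{itemize}
\item[$(*)$] Suppose that $L$ is a ridge for $p$, that $\hat L$ contains the foot of $p'$, and that $\varphi(p)$ is $p'$ or a descendant of $p'$. Then $p\le p'$.
\end{itemize}
The lemma is the case in which $p=p_0$, $p'=p'_0$ and $L$ starts at $o$.

First note a consequence of the induction hypothesis. In the situation of (3), the path from $s_p$ to $s_q$ is a ridge which yields $q\le q'$. So the sum of the children of $p$ is at most the sum of the children of $\varphi(p)$.

Put $n=\ell(p)$. By (1), all nodes from $p'$ to $\varphi(p)$ have level at least $n$. We may assume that $\ell(p')=n$ and that $p\neq\Omega_n$. Then $p'\ne\Omega_n$, because $\varphi$ preserves kinds.

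Suppose that $p'=\omega^{\alpha'}$. If $\varphi(p)=p'$, both nodes have rank $n$, and the consequence of (3) gives $p\le p'$. Otherwise the induction hypothesis applies to $p$ and a child of $p'$.

Suppose that $p'=\psi_n(w',\alpha')$ and $p=\psi_n(w,\alpha)$. Write $\varphi(p)=\psi_m(w'',\alpha'')$. By (NF), we have $w\le w''\le w'$, so we may assume that these are equal. Lemma \ref{rank} gives $\rho(p)\le\rho(\varphi(p))\le\rho(p')$. If $\rho(p)<\rho(p')$, the first summand of $\alpha'$ has higher level than all summands of $\alpha$, so $p<p'$. Otherwise the consequence of (3) and (NF) give $\alpha\le\alpha''\le\alpha'$.

Finally, suppose that $p'=\psi_n(w',\alpha')$ and $p=\omega^\alpha$. Let $t$ be the foot of $p'$. By (1), $\pi(t)$ is a vertex of $L$ of height $n+3$. Such a vertex has no lower neighbour in $S$. Apply (2) to the component of $S-\pi(t)$ which contains $s_p$. It follows that $\varphi$ maps all nodes of $p$ to nodes of $p'$.

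Let $q$ be a child of $p$ of level $n$. Extending $L$ to $s_q$ gives a ridge for $q$, so $q\le p'$ by induction. Since $\varphi$ is injective, $q$ has fewer nodes than $p'$. Hence $q<p'$. The children of lower level are also smaller than $p'$, and therefore $p<p'$.
\end{proof}

\begin{theorem}\label{main}
The following assertions are equivalent over $\RCAo$.
\begin{enumerate}
\item $\RFN(\PCAo)$,
\item the surface theorem $\ST$,
\item the labelled planar minor theorem $\PT$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(1)\to(2)$ is Lemma \ref{upper}.

For $(2)\to(3)$, a $3$-connected planar graph is a $3$-connected painting in the sphere whose cells are the edges. Orient the edges so that each vertex is the first end of some edge. Give each edge the label of its first end. A linear inflation is then a labelled minor model.

For $(3)\to(1)$, let $W$ be a well-order. The labels used for $P(S)$ form a wqo. A descending sequence in $\OT(\Omega_\omega\cdot W)$ has an eventually constant first coordinate, so it yields a descending sequence below $\Omega_\omega$. The map $\alpha\mapsto\omega^{\alpha+1}$ turns this into a descending sequence of principal terms. By Lemma \ref{reflect}, their triangulations form a bad sequence, contrary to $\PT$. Now apply Theorem \ref{RTthm}.
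\end{proof}

\begin{corollary}
Over $\RCAo$, each of $\ST$ and $\PT$ implies all $\Pi^1_2$ theorems of $\PCA$, and in particular every $\beta^1_0\RFN(n)$. Neither of them is provable in $\PCA$.
\end{corollary}
\begin{proof}
A $\Pi^1_2$ sentence is true if every set belongs to an $\omega$-model of it. Moreover, $\RFN(\PCAo)$ implies the consistency of $\PCA$.
\end{proof}

\section{The graph minor theorem}
The formalization of the Graph Minors series by Krombholz and Rathjen uses bar induction, in the proof of $\GMT$, only to obtain the theorem of \cite{GM19}. The rest of their analysis gives the following statement, on which this section depends.

\begin{theorem}[{\cite[Sections 2 and 3]{KR}, \cite{Krombholz}}]\label{KRthm}
$\PCAo+\Pi^1_3\hyp\IND$ proves that $\ST$ implies $\GMT$.
\end{theorem}

\begin{corollary}\label{gmt}
Let $T$ be the theory $\PCAo+\RFN(\PCAo)$.
\begin{enumerate}
\item $\GMT$ is provable in $T+\Pi^1_3\hyp\IND$.
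\item $\GMT$ is provable in $\RCAo+\RFN(T)$.
\item $\PCAo+\Pi^1_2\hyp\TI$ proves $\RFN(T)$. Hence it proves $\GMT$, as well as the consistency of $T$ with full induction.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) follows from Theorems \ref{main} and \ref{KRthm}.

For (2), put a given sequence of graphs into a coded $\omega$-model of $T$. This model satisfies full induction, so by (1) the sequence is not bad.

For (3), recall from \cite{JS} that $\Pi^1_2\hyp\TI$ implies $\omega$-model reflection for $\Pi^1_3$ formulas. The theory $\PCAo$ is axiomatized by a $\Pi^1_3$ sentence, and reflecting this sentence gives $\RFN(\PCAo)$. So $T$ holds. It is again axiomatized by a $\Pi^1_3$ sentence, and a second reflection gives $\RFN(T)$.
\end{proof}

\begin{remark}
By (3), the upper bound of \cite{KR} proves the consistency of the bound in (1), so the improvement is strict. Theorem \ref{main} shows that $\RFN(\PCAo)$ cannot be weakened in any proof of $\GMT$ which passes through $\ST$. We expect that $T$ alone proves, for each fixed $n$, that the graphs with no $K_n$ minor are well-quasi-ordered. This would require a further analysis of the proof of Theorem \ref{KRthm}, which we have not carried out.
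\end{remark}

\end{document}
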